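\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\pmp}{p.m.p.~}
\newcommand{\N}{\mathbb{N}}
\newcommand{\inv}{^{-1}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\res}{\upharpoonright}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ori}{\mathfrak{o}}

\title{Orienting Borel Graphs by Flipping the Oldest Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Thornton's theorem that a \pmp graph has a measurable orientation with outdegree at most $k$ whenever $k$ exceeds the normalized cost of each positive measure restriction. Every vertex of outdegree above $k$ repeatedly flips its oldest outgoing edge, and one application of Fatou's lemma shows that almost every vertex stops. No augmenting paths, colorings, or rates of convergence are needed. The same argument proves the version for quasi-invariant measures, with a better constant and without a bound on the degrees.
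\end{abstract}

\maketitle

\section{Introduction}
\subsection{Basic Definitions and Background}

A finite graph can be oriented with all outdegrees at most $k$ exactly when each set $F$ of vertices spans at most $k|F|$ edges \cite{Hakimi}. This note concerns the measurable counterpart of that fact.

\begin{dfn}
Let $G$ be a locally countable Borel graph on $X$, and let $\mu$ be a Borel probability measure on $X$. A \textbf{$k$-orientation} is an orientation with all outdegrees at most $k$. We write $\ori_B(G)$ for the least $k$ such that $G$ has a Borel $k$-orientation, and $\ori_\mu(G)$ for the least $k$ such that the restriction of $G$ to some conull Borel set has one. For Borel $A$ with $\mu(A)>0$, the \textbf{normalized cost} of $G\res A$ is
\[\cost(G\res A):=\frac{1}{2\mu(A)}\int_A |G_x\cap A|\;d\mu,\]
and $\alpha_\mu(G)$ is the supremum of these numbers.
\end{dfn}

Thornton proved that a bounded degree probability measure preserving (p.m.p.) graph has $\ori_\mu(G)\leq k$ for every integer $k>\alpha_\mu(G)$. His full result reads as follows, with $\rho\geq 1$ the essential supremum of the Radon--Nikodym cocycle of $\mu$ on the edges of $G$.

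\begin{thm}[{\cite[Theorem 2.4]{Thornton}}]\label{thm:thornton}
Each bounded degree Borel graph $G$ has, for each $k\in\N$, a Borel orientation whose outdegrees are at most $k$ almost everywhere with respect to every quasi-invariant probability measure $\mu$ satisfying $k>\rho^2\alpha_\mu(G)$.
\end{thm}

His proof adapts the augmenting path method of Lyons--Nazarov \cite{LN} and Elek--Lippner \cite{EL}. One colors the space of short paths, removes all short augmenting paths by an infinite process, and estimates the measure of the edges changed. This is repeated for every path length, and an expansion estimate and the Borel--Cantelli lemma give convergence. The \pmp case can also be deduced by matching edges to copies of their endpoints with the one-sided Lyons--Nazarov theorem \cite[Section 2]{tilings}, whose proof has the same steps.

There are two recent developments nearby. B\'erczi, Imolay, and Schweitzer \cite{BIS} extend augmenting chains and the Lyons--Nazarov theorem to measurable matroids. Bernshteyn, Bowen, and Weilacher \cite[Theorem 1.25]{BBW} use a randomized construction to find almost balanced orientations of regular graphs, almost everywhere for an arbitrary measure. Their hypothesis concerns degrees instead of cost, and their orientation depends on the measure.

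\subsection{Statement of Results}

We prove Theorem \ref{thm:thornton} in the following stronger form.

\begin{thm}[See Theorem \ref{thm:main}]\label{thm:intro}
Each locally countable Borel graph $G$ has, for each $k\in\N$, a Borel orientation whose outdegrees are at most $k$ almost everywhere with respect to every quasi-invariant probability measure $\mu$ satisfying
\[k>\frac{2}{1+\rho\inv}\cost(G\res A)\quad\mbox{for all Borel $A$ with }\mu(A)>0.\]
In particular, if $G$ is \pmp and $k>\cost(G\res A)$ for all such $A$, then $\ori_\mu(G)\leq k$.
\end{thm}

This contains Theorem \ref{thm:thornton} because $2/(1+\rho\inv)\leq\rho\leq\rho^2$. The last sentence is \cite[Theorem 1.4]{Thornton} without the degree bound. It asks only for a strict inequality on each set, whereas the argument in \cite{Thornton} uses the uniform gap $k>\alpha_\mu(G)$.

The idea is to let every vertex of outdegree above $k$ flip its oldest outgoing edge, over and over. A vertex which never stops eventually has, at every stage, at least $k$ outgoing edges to other vertices which never stop. The set of these vertices is then too dense to have positive measure.

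The proof occupies the first part of Section \ref{sec:bounds}. From descriptive set theory it uses only a Borel linear order, the Luzin--Novikov theorem, and the definition of the cocycle. We then recover Thornton's Borel result for graphs of subexponential growth (see Corollary \ref{cor:borel}). His separate theorem on expansive regular graphs is not reproved here. Section \ref{sec:examples} gives examples showing that the hypothesis of Theorem \ref{thm:intro} is sharp in two respects.

\subsection{Attributions}

The flipping rule comes from finite algorithms. Brodal and Fagerberg \cite{BF} maintain orientations by flipping edges at vertices of large outdegree. Evicting the oldest item from a full bin is the ``queue-kicking'' rule for cuckoo hashing, studied by Kuszmaul \cite{Kuszmaul}, who traces it to Ross. Its one relevant feature, that a vertex which acts infinitely often neglects no edge, is familiar from rotor-routing \cite{rotor}. Conley and Tamuz \cite{CT} used an almost everywhere convergent local process to build unfriendly colorings. The edge count in Proposition \ref{prop:count} is standard, and versions of it appear in \cite{Thornton}. Our contribution is the observation that this rule, combined with Fatou's lemma, can replace the augmenting path argument. We have not found this observation in the literature.

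\subsection{Notation}

A graph $G$ on a standard Borel space $X$ is a symmetric irreflexive subset of $X^2$, and $G\res A:=G\cap A^2$. For $S\subseteq G$, put $S_x:=\{y:(x,y)\in S\}$ and $S\inv:=\{(y,x):(x,y)\in S\}$. An orientation is a set $o$ such that $G$ is the disjoint union of $o$ and $o\inv$. If $(x,y)\in o$, the edge points out of $x$, and flipping it means replacing $(x,y)$ by $(y,x)$. We write $\out_o(x):=|o_x|$. The ball of radius $r$ around $x$ is $B_r(x)$.

When $G$ is locally countable and Borel, the Luzin--Novikov theorem \cite[Theorem 18.10]{Kechris} shows that quantifying over neighbors and counting neighbors preserve Borelness. So a measure $\mu$ on $X$ induces the measure $\mu(S):=\int |S_x|\;d\mu$ on $G$. We call $\mu$ quasi-invariant if the set of vertices connected to any null set is null. In that case there is a Borel function $\rho(x,y)>0$, the Radon--Nikodym cocycle, such that $\rho(x,y)\rho(y,x)=1$ and
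\[\mu(S\inv)=\int_S\rho(x,y)\;d\mu\]
for all Borel $S\subseteq G$ (see \cite[Section 8]{KM}). We let $\rho\in[1,\infty]$ be least such that $\rho\inv\leq\rho(x,y)\leq\rho$ almost everywhere on $G$, with $\infty\inv=0$. The \pmp case is $\rho=1$.

\section{Bounds via Edge Flipping}\label{sec:bounds}

Throughout this section $G$ is a locally countable Borel graph on $X$, and $\mu$ denotes a quasi-invariant Borel probability measure. We begin by bounding the average outdegree of an orientation.

\begin{prop}\label{prop:count}
If $A$ is Borel, $\mu(A)>0$, and $o$ is a Borel orientation of $G\res A$, then
\[\int_A\out_o(x)\;d\mu\leq \frac{2}{1+\rho\inv}\cost(G\res A)\,\mu(A).\]
\end{prop}
\begin{proof}
The left side is $\mu(o)$, and
$2\cost(G\res A)\,\mu(A)=\mu(o)+\mu(o\inv)\geq(1+\rho\inv)\,\mu(o)$.
\end{proof}

The construction is contained in the next lemma, which involves no measure.

\begin{lem}\label{lem:flip}
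Suppose $G$ is locally finite and $k\in\N$. There are a Borel set $A\subseteq X$ and Borel orientations $o,o_0,o_1,\dots$ of $G$ such that
\begin{enumerate}
\item if $x\notin A$, then $\out_o(x)\leq k$, and
\item if $x\in A$, then $\out_{o_n\res A}(x)\geq k$ for all sufficiently large $n$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix a Borel linear order $\prec$ on $X$, and let $o_0:=\{(x,y)\in G:x\prec y\}$. Call $x$ \textbf{active} at stage $n$ if $\out_{o_n}(x)>k$. We get $o_{n+1}$ from $o_n$ by the following rule.
\begin{quote}
Each active vertex $x$ flips one outgoing edge $(x,y)$: the one which has pointed out of $x$ for the longest time without interruption. Ties go to the $\prec$-least $y$.
\end{quote}
An edge points out of only one vertex at a time, so these flips do not conflict, and by induction each $o_n$ is a Borel orientation. Let $A$ be the set of vertices active at infinitely many stages. Let $o$ give each edge its eventual direction if it flips only finitely often, and its direction in $o_0$ otherwise. Both $A$ and $o$ are Borel.

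For (1), let $x\notin A$. The two endpoints of an edge take turns flipping it, and $x$ makes only finitely many flips. So every edge at $x$ has an eventual direction. There are finitely many such edges, hence $\out_o(x)=\out_{o_n}(x)\leq k$ for large $n$.

For (2), let $x\in A$. The outdegree of $x$ can fall only when it exceeds $k$, and then by only one. So it is at least $k$ from the first stage at which $x$ is active.

Next, no edge points out of $x$ at all stages $n\geq m$, for any $m$. If one did, then from stage $m$ on, the rule would allow $x$ to flip only edges which had pointed out of $x$ without interruption since stage $m$. There are finitely many of these and each qualifies for at most one flip, contrary to $x\in A$.

We saw in the proof of (1) that each edge between $x$ and $X\sm A$ has an eventual direction. That direction must therefore be into $x$. Since $x$ has finite degree, for large $n$ all edges pointing out of $x$ end in $A$, and there are at least $k$ of them.
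\end{proof}

\begin{thm}\label{thm:main}
For every $k\in\N$ there is a Borel orientation $o$ of $G$ with the following property. If $\mu$ satisfies
\begin{equation}\label{eq:hyp}
k>\frac{2}{1+\rho\inv}\cost(G\res A)\quad\mbox{for all Borel $A$ with }\mu(A)>0,
\end{equation}
then $\out_o(x)\leq k$ for $\mu$-almost every $x$.
\end{thm}
\begin{proof}
Suppose first that $G$ is locally finite, and take $A$, $o$, and $o_n$ from Lemma \ref{lem:flip}. They do not depend on $\mu$. If $\mu$ satisfies \eqref{eq:hyp} and $\mu(A)>0$, then part (2) of the lemma, Fatou's lemma, and Proposition \ref{prop:count} give
\begin{align*}
k\,\mu(A)&\leq\int_A\liminf_n\,\out_{o_n\res A}(x)\;d\mu
\leq\liminf_n\int_A\out_{o_n\res A}(x)\;d\mu\\
&\leq\frac{2}{1+\rho\inv}\cost(G\res A)\,\mu(A)<k\,\mu(A).
\end{align*}
So $A$ is null, and part (1) of the lemma gives the conclusion.

In general, use this orientation on the Borel union of the locally finite components, and orient the other components by $\prec$. Under \eqref{eq:hyp} the degree is integrable, hence finite almost everywhere. By quasi-invariance the other components form a null set.
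\end{proof}

This proves Theorems \ref{thm:thornton} and \ref{thm:intro}. For invariant measures, it determines $\ori_\mu$ in all but one case.

\begin{cor}\label{cor:pmp}
If $G$ is \pmp and $\alpha:=\alpha_\mu(G)$ is finite, then $\alpha\leq\ori_\mu(G)\leq\alpha+1$. Moreover, $\ori_\mu(G)=\lceil\alpha\rceil$ unless $\alpha$ is an integer and equals $\cost(G\res A)$ for some $A$ of positive measure.
\end{cor}
\begin{proof}
When $\rho=1$, equality holds in Proposition \ref{prop:count}. So a Borel $k$-orientation on a conull set forces $\cost(G\res A)\leq k$ for all $A$, which is the lower bound. For the upper bounds, \eqref{eq:hyp} always holds with $k=\lfloor\alpha\rfloor+1$, and outside the exceptional case it holds with $k=\lceil\alpha\rceil$.
\end{proof}

Thornton derives a Borel theorem from Theorem \ref{thm:thornton} by means of atomic measures, following \cite{CT}. We can read it off from Lemma \ref{lem:flip} directly. A related matching theorem for graphs of subexponential growth appears in \cite{BBW}.

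\begin{cor}\label{cor:borel}
Suppose $G$ is locally finite, $\beta>0$, and every finite $F\subseteq X$ spans at most $\beta|F|$ edges. If $k\in\N$ and $\liminf_r|B_r(x)|^{1/r}<k/\beta$ for every $x$, then $\ori_B(G)\leq k$. In particular, $\frac d2\leq\ori_B(G)\leq\frac d2+1$ when $G$ is $d$-regular and of subexponential growth.
\end{cor}
\begin{proof}
We show that the set $A$ of Lemma \ref{lem:flip} is empty. Suppose $x\in A$, and put $F_r:=A\cap B_r(x)$. As $F_r$ is finite, there is one $n$ for which each vertex of $F_r$ has at least $k$ outgoing edges in $o_n\res A$. These edges are distinct and lie inside $F_{r+1}$, so $k|F_r|\leq\beta|F_{r+1}|$. Thus $|B_r(x)|\geq(k/\beta)^r$ for all $r$, a contradiction.

For a $d$-regular graph with $d\geq1$, take $\beta=d/2$ and $k=\lfloor d/2\rfloor+1$ to get the upper bound. Conversely, $B_{r+1}(x)$ spans at least $\frac d2|B_r(x)|$ edges, and at most $k|B_{r+1}(x)|$ if $G$ has a $k$-orientation. Subexponential growth then requires $k\geq d/2$.
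\end{proof}

\section{Examples}\label{sec:examples}

We close with two limits on improving Theorem \ref{thm:main}. The results quoted here play no part in its proof.

First, the inequality in \eqref{eq:hyp} has to be strict. A $2k$-regular \pmp graph has $\cost(G\res A)\leq k$ for all $A$, but for each $k\geq1$ there is such a graph with no measurable $k$-orientation. For general $k$ this is due to Bencs, Hru\v skov\'a, and T\'oth \cite{BHT}; see also \cite[Section 3]{Thornton}.

Second, the dependence on $\rho$ gives the right threshold in the following case. Marks's determinacy method \cite{Marks} yields, for each $d\geq3$, a $d$-regular Borel graph with $\ori_B(G)=d$ (see \cite[Theorem 3.5]{Thornton}).

\begin{prop}
Let $d\geq 3$, and let $G$ be a $d$-regular Borel graph with $\ori_B(G)=d$.
\begin{enumerate}
\item Some Borel orientation has outdegree at most $d-1$ almost everywhere for every quasi-invariant probability measure with $\rho<d-1$.
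\item If $t>d-1$, no Borel orientation does this for every such measure with $\rho\leq t$.
\end{enumerate}
\end{prop}
\begin{proof}
All normalized costs are at most $d/2$, and $d-1>d/(1+\rho\inv)$ is equivalent to $\rho<d-1$. So (1) follows from Theorem \ref{thm:main}.

For (2), any Borel orientation has a vertex $x$ of outdegree $d$. Give each $y$ in the component of $x$ the mass $t^{-\dist(x,y)}$. At most $d(d-1)^{r-1}$ vertices lie at distance $r\geq 1$ from $x$, so the total mass is finite. After normalizing, we have a quasi-invariant probability measure with $\rho\leq t$ and an atom at $x$.
\end{proof}

\end{document}
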